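\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\title{Convergent Bethe free energies for quantum systems on graph covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Bethe free energy is a function of locally consistent reduced density matrices, and is normally used as an uncontrolled approximation. We show that its minimum is the first member of an increasing sequence of lower bounds that converges to an exact free energy. The $r$th member involves the von Neumann entropies of balls of radius $r$, and the limit is the annealed free energy of random covers of the interaction graph. This holds for every finite-range Hamiltonian at every positive temperature, with no assumption on signs, commutativity or decay of correlations. We also show that the limiting Bethe entropy of any ergodic state on the covering tree is the largest annealed entropy of global density matrices with the same local marginals. For the ferromagnetic random transverse Ising model on a random regular graph with $N$ vertices, the limit gives the free energy per spin of the sample up to $O(1/\ln N)$.
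\end{abstract}

\maketitle

\section{Introduction}

A large interacting system is often described through small marginals that agree where they overlap. The energy can be read off such a collection, but two questions remain: whether the marginals come from a global state, and what entropy that state can have. On sparse graphs the usual answer to the second question is the Bethe approximation \cite{MM}.

For classical spins the meaning of this approximation is known exactly. The Bethe entropy is the growth rate of the average number of configurations with the given marginals on a random cover of the interaction graph \cite{Vontobel}. Bowen proved the corresponding statement for arbitrary invariant processes on a tree, where the Bethe entropies of growing balls decrease to his $f$-invariant \cite{Bowen}. These proofs count configurations, and they let each site hold a copy of the values of its neighbors. Neither step is available for quantum spins.

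The quantum functional goes back to Morita \cite{Morita}. Biazzo and Ramezanpour \cite{BR} derived it, with stars and edges as clusters, from a replica computation based on an ansatz for the matrix elements of the density matrix. They minimized it for the random transverse Ising model. Their ansatz need not be positive, their entropy becomes negative at low temperatures, and no inequality relates their result to an exact free energy.

Other quantum versions of the Bethe approximation have different limitations. The path-integral \cite{LSS,KRSZ} and operator \cite{IM} cavity methods are not derived as bounds. The Markov entropy decomposition \cite{PH} does give lower bounds, and its convergence has been proved under a decay condition on the effective interaction \cite{Scalet}. Belief propagation for tensor networks is controlled when the loop corrections decay \cite{Midha}. Two recent works are closest to ours. Huang and Vontobel \cite{HV} proved a graph-cover theorem for a restricted class of double-edge factor graphs, in terms of message fixed points rather than entropies. Shlyakhtenko \cite{Shl} extended Bowen's limit to invariant submodular functions, which include the von Neumann entropy, in order to construct conjugacy invariants. We know of no earlier exact relation between this quantum Bethe entropy and the entropy of states on finite graphs with cycles.

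In this work we prove such a relation. The Bethe free energies of growing balls increase to the annealed free energy of random covers, for every finite-range Hamiltonian and every temperature (Theorem 1). In particular, the global minimum of the functional of Ref.~\cite{BR} is a rigorous lower bound. The limiting Bethe entropy is the exact annealed entropy of positive, globally consistent density matrices on the covers (Theorem 2). Its negative values measure how rare the covers supporting the given marginals are.

The proof adapts several known ideas. We identify the minimizers by an entropy-production argument in the spirit of Refs.~\cite{Holley,Shriver}, applied to a quantum form of recombination dynamics \cite{CS}. One inequality follows the cavity scheme of Aizenman, Sims and Starr \cite{ASS}. For the other we let a measurement choose the graph, as the port is chosen in port-based teleportation \cite{IH}, and we bound the entropy lost in that measurement.

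Section \ref{S2} fixes the setting. Sections \ref{S3} and \ref{S4} contain the results on the free energy and on the entropy. Section \ref{S5} applies them to the random transverse Ising model, and Sec.~\ref{S6} concludes. The five steps in the proof of Theorem 1 are given in five appendices.

\section{Definitions and the setting}\label{S2}

Let $G=(V,\EE)$ be a finite connected graph, possibly with loops and multiple edges. Its universal cover $\TT$ is a tree, and $G=\TT/\Gamma$ for a group $\Gamma$ of translations that acts freely on the vertices, edges and finite subtrees of $\TT$. In a sum over $V$ or $\EE$, a vertex or an edge stands for any one of its preimages. Removing an edge $(ij)$ of $\TT$ leaves two half-trees, $\TT_{i\to j}\ni i$ and $\TT_{j\to i}\ni j$. We write $\partial i$ for the neighbors of $i$, $B_r(i)$ for the ball of radius $r$ in $\TT$, and $B_r(ij)=B_r(i)\cap B_r(j)$.

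Each site of $\TT$ carries a spin $\mathbb C^q$. A state on $\TT$ is a consistent family of density matrices on all finite subtrees. It is \emph{periodic} if it is $\Gamma$-invariant, and \emph{ergodic} if it is an extreme point of the periodic states. The symbols $S$, $D$ and $I$ denote von Neumann entropy, relative entropy and mutual information, and $\beta=1/T$.

The Hamiltonian is $H=\sum_X H_X$, where $X$ runs over finite subtrees. The Hermitian terms $H_X$ are periodic and vanish if the diameter of $X$ exceeds some $r_0\ge1$. A two-body Hamiltonian on $G$, with any realization of disorder, is the case $r_0=1$. The energy of a periodic state is $E(\omega)=\sum_{X/\Gamma}\omega(H_X)$, with one term for each orbit.

A \emph{locally consistent family} of radius $r$ is a periodic assignment of density matrices to the balls $B_r(i)$, such that those of neighbors $i,j$ have the same marginal on $B_r(ij)$. It need not come from a state. We define
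\begin{equation}\label{Sr}
S_r=\sum_{i\in V}S(B_r(i))-\sum_{e\in\EE}S(B_r(e)),\qquad F_r=\min\,(E-TS_r),
\end{equation}
where $r\ge r_0$ and the minimum is over all such families. For $r=1$ the clusters are stars and edges, and $S_1$ is the entropy $S^{(1)}_{\rm Bethe}$ of Ref.~\cite{BR}. For a periodic state, $S_r(\omega)$ is nonincreasing in $r$. We call its limit $s(\omega)\in[-\infty,\infty)$ the \emph{Bethe entropy} of $\omega$.

An $M$-\emph{cover} $\pi$ of $G$ has $M$ copies of each vertex. Above each edge $e$ the copies are matched by a permutation $\pi_e$. Let $p_0$ be the uniform distribution on these permutations. If $G$ is one vertex with $k$ loops, this is the permutation model of a random $2k$-regular graph.

There are $M$ covering maps $\phi_1,\dots,\phi_M$ from $\TT$ to $\pi$ that are compatible with the projections to $G$. For an operator $a$ on a finite subtree $X$, let $\phi_m(a)$ be its image, or zero if $\phi_m$ is not injective on $X$. We put
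\begin{equation}
H_\pi=\sum_{m=1}^M\sum_{X/\Gamma}\phi_m(H_X),\qquad Z_\pi=\Tr e^{-\beta H_\pi},\qquad \ZZ_M=\sum_\pi p_0(\pi)Z_\pi .
\end{equation}

An \emph{ensemble} is a distribution $p$ on $M$-covers together with a density matrix $\rho_\pi$ on each cover. Its annealed entropy and its local averages are
\begin{equation}
\mathcal S=\frac1M\Big[\sum_\pi p(\pi)S(\rho_\pi)-D(p\|p_0)\Big],\qquad
\langle a\rangle=\frac1M\sum_{\pi,m}p(\pi)\Tr\rho_\pi\phi_m(a).
\end{equation}
Note that $-M\mathcal S$ is the relative entropy of $\bigoplus_\pi p(\pi)\rho_\pi$ with respect to $p_0\otimes1$. The Gibbs variational principle therefore gives
\begin{equation}\label{gibbs}
\frac1M\ln\ZZ_M=\max_{\rm ensembles}\Big[\mathcal S-\beta\sum_{X/\Gamma}\langle H_X\rangle\Big].
\end{equation}

\section{Bethe free energies and graph covers}\label{S3}

The equilibrium states of the infinite tree are its KMS states \cite{BRbook}. For a KMS state $\omega$ and a local Hermitian operator $W$, let $\omega^W$ be the unnormalized perturbed functional. In a finite system it is $a\mapsto\Tr[a\,e^{\ln\omega-\beta W}]$. Let $W_e$ be the sum of the terms $H_X$ whose subtree contains the edge $e$, and define $W_i$ in the same way for a vertex.

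We call a periodic KMS state a \emph{cavity state} if cutting any edge makes it a product:
\begin{equation}\label{cut}
\omega^{-W_{ij}}\propto\mu_{i\to j}\otimes\mu_{j\to i}.
\end{equation}
The normalized states $\mu_{i\to j}$ on the half-trees are its cavity messages. They obey the recursion
\begin{equation}\label{BP}
\mu_{i\to j}\propto\Big(\Tr_i\otimes\bigotimes_{k\in\partial i\setminus j}\mu_{k\to i}\Big)^{W_i-W_{ij}},
\end{equation}
as shown in Appendix \ref{AB}. The associated free energy is
\begin{gather}
F_{\rm cav}(\omega)=-T\sum_{i\in V}\ln Z_i+T\sum_{e\in\EE}\ln Z_e,\\
Z_i=\Big(\Tr_i\otimes\bigotimes_{j\in\partial i}\mu_{j\to i}\Big)^{W_i}(1),\qquad
Z_{ij}=(\mu_{i\to j}\otimes\mu_{j\to i})^{W_{ij}}(1).
\end{gather}

\medskip\noindent\textbf{Theorem 1.} \emph{For every $H$ and every $T>0$, the limit $F_{\rm cov}=-T\lim_{M\to\infty}M^{-1}\ln\ZZ_M$ exists. The sequence $F_r$ is nondecreasing, and}
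\begin{equation}\label{main}
F_{\rm cov}=\lim_{r\to\infty}F_r=\min_{\omega\ {\rm periodic}}\big[E(\omega)-Ts(\omega)\big]=\min_{\omega\ {\rm cavity}}F_{\rm cav}(\omega).
\end{equation}
\emph{Every minimizer of $E-Ts$ is a cavity state.}
\medskip

The proof consists of five statements, each established in the appendix with the same letter.
\begin{enumerate}
\item[(A)] $F_r$ increases to the minimum of $E-Ts$, and this minimum is attained.
\item[(B)] For a cavity state, $E-Ts=F_{\rm cav}$.
\item[(C)] Every minimizer of $E-Ts$ is a cavity state.
\item[(D)] $\limsup_M M^{-1}\ln\ZZ_M\le-\beta\inf F_{\rm cav}$.
\item[(E)] $\liminf_M M^{-1}\ln\ZZ_M\ge s(\omega)-\beta E(\omega)$ for every cavity state $\omega$.
\end{enumerate}
By (A)--(C) the last three members of Eq.~(\ref{main}) agree. By (D) and (E) they equal $F_{\rm cov}$.

Markov's inequality extends the bound to typical covers. For every $r$, a random cover satisfies $-TM^{-1}\ln Z_\pi\ge F_r-o(1)$ with probability tending to one.

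\section{Globally consistent density matrices}\label{S4}

Because Theorem 1 holds for all finite-range Hamiltonians, it also determines the entropy of states that are not thermal. We say that a sequence of ensembles with $M\to\infty$ \emph{converges to} $\omega$ if $\langle a\rangle\to\omega(a)$ for every local operator $a$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\omega$ be ergodic. Every sequence of ensembles that converges to $\omega$ satisfies $\limsup\mathcal S\le s(\omega)$. If $s(\omega)>-\infty$, there is such a sequence with $\mathcal S\to s(\omega)$.}
\medskip

\noindent\emph{Proof.} Fix $r$ and $\epsilon>0$. The function $S_r$ is continuous on the compact convex set of periodic states. At an extreme point, a continuous function equals the infimum of its continuous affine majorants \cite[Sec.~3]{Phelps}. Hence there is a local Hermitian $a$ with $\omega(a)\le S_r(\omega)+\epsilon$ and with $\omega'(a)\ge S_r(\omega')\ge s(\omega')$ for all periodic $\omega'$.

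Apply Theorem 1 with $\beta H$ equal to the sum of the translates of $a$. It gives $\lim M^{-1}\ln\ZZ_M\le0$. By Eq.~(\ref{gibbs}), $\limsup\mathcal S\le\omega(a)\le S_r(\omega)+\epsilon$. Letting $\epsilon\to0$ and $r\to\infty$ proves the upper bound.

For the converse, fix local Hermitian operators $a_1,\dots,a_k$ and $\Lambda>0$. Let $\ZZ_M(\lambda)$ correspond to the translates of $\sum_j\lambda_ja_j$ in the same way. Since $\mathcal S$ is concave, the minimax theorem gives
\begin{equation}
\max_{\rm ensembles}\Big[\mathcal S-\Lambda\max_j|\langle a_j\rangle-\omega(a_j)|\Big]
=\min_{\|\lambda\|_1\le\Lambda}\Big[\frac1M\ln\ZZ_M(\lambda)+\sum_j\lambda_j\omega(a_j)\Big].
\end{equation}
The bracket on the right is Lipschitz in $\lambda$, uniformly in $M$. By Theorem 1 it converges, and hence converges uniformly, to a function that is at least $s(\omega)$.

The maximizing ensembles thus have $\mathcal S\ge s(\omega)-o(1)$. Since $\mathcal S\le|V|\ln q$, their averages of the $a_j$ are within $O(1/\Lambda)$ of those of $\omega$. A diagonal choice with $k,\Lambda\to\infty$, over a countable spanning set of local operators, completes the proof. $\square$
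\medskip

Theorem 2 explains negative Bethe entropies. Take $p$ uniform on any set of covers carrying states whose local averages approach an ergodic $\omega$. Since $S(\rho_\pi)\ge0$, that set has probability at most $e^{M(s(\omega)+o(1))}$. An ergodic state that occurs on typical covers must therefore have $S_r(\omega)\ge0$ for every $r$. For $r=1$ this is a quantum form of the star--edge entropy inequality \cite{BS}.

\section{The random transverse Ising model}\label{S5}

Let $G$ be a simple graph with $N$ vertices and
\begin{equation}
H=-\sum_{(ij)}J_{ij}\sigma_i^z\sigma_j^z-\sum_ih_i\sigma_i^x,\qquad J_{ij}\ge0,\quad\sum_{j}J_{ij}\le\Delta,\quad|h_i|\le h .
\end{equation}
Let $F(G)$ be the exact free energy of this sample. Let $N_L$ be the number of vertices whose ball of radius $L$ in $G$ induces a subgraph with a cycle.

\medskip\noindent\textbf{Corollary 3.} \emph{For every $T>0$ and every $L$,}
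\begin{equation}\label{ising}
\Big|\lim_{r\to\infty}F_r-F(G)\Big|\le\frac{N\Delta}{L+1}+N_L\,(h+T\ln2).
\end{equation}

\noindent\emph{Proof.} By Theorem 1 it suffices to prove this bound for $|{-TM^{-1}\ln Z_\pi}-F(G)|$, for every cover $\pi$. We adapt the argument of Refs.~\cite{DM,DGH}.

Add a field $-b\sum_i\sigma_i^z$, and let $m_i(b)$ be the thermal average of $\sigma_i^z$. Integrating from $b=\infty$ gives
\begin{equation}
-F(G)=\sum_{(ij)}J_{ij}+\sum_i\int_0^\infty(1-m_i)\,db .
\end{equation}
The Suzuki--Trotter approximants are classical ferromagnets. By the Griffiths and GHS inequalities \cite{GHS}, $m_i$ therefore increases with the couplings and the longitudinal fields, and is concave along nonnegative directions in these fields.

Let $m_i^{(k)}$ be the magnetization when all spins at distance greater than $k$ from $i$ are frozen up. It decreases with $k$ and is at least $m_i$. The frozen spins exert a field of at most $\Delta$ on each spin at distance $k$. Monotonicity and concavity give $m_i^{(k)}-m_i\le\Delta\,\partial_km_i$, where $\partial_k$ is the derivative with respect to a uniform field on the spins at distance $k$.

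Summing over $k\le L$ gives $(L+1)(m_i^{(L)}-m_i)\le\Delta\,dm_i/db$. Hence
\begin{equation}
0\le\int_0^\infty(m_i^{(L)}-m_i)\,db\le\frac{\Delta}{L+1}.
\end{equation}
If the ball around $i$ is a tree, $m_i^{(L)}$ is the same in $G$ and at every copy of $i$ in $\pi$. For the other vertices, comparison with an isolated spin gives $0\le\int(1-m_i)\,db\le T\ln(2\cosh\beta h)\le h+T\ln2$ in both graphs. $\square$
\medskip

On a random regular graph of degree $d\ge3$, take $L=\lfloor\frac14\log_{d-1}N\rfloor$. Then the mean of $N_L$ is $O(\sqrt N)$, and with high probability the error per spin is $O(1/\ln N)$. This covers the model studied in Ref.~\cite{BR}, for every realization of the transverse fields and at every temperature, including the critical one. Up to the same error, each $F_r/N$ is a lower bound on the true free energy per spin.

\section{Conclusion}\label{S6}

The von Neumann entropies of locally consistent reduced density matrices determine the annealed thermodynamics of quantum systems on graph covers exactly. The functional of Ref.~\cite{BR} is the first step of a monotone scheme, and enlarging its clusters removes the whole error.

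Three limitations remain. The proof gives no rate of convergence in $r$. The minimization in Eq.~(\ref{Sr}) is not convex in general, and the bounds refer to its global minimum, not to an arbitrary fixed point of an iteration. Finally, outside situations like that of Sec.~\ref{S5}, the annealed free energy can lie strictly below the free energy of a typical cover, as it already does for frustrated classical models. A version with replica symmetry breaking would be the natural next step.

\appendix

\section{Properties of the Bethe entropy}\label{AA}

Here a site may hold several finite-dimensional registers, arranged periodically.

\medskip\noindent\textbf{Lemma A.}
\emph{(i) $S_{r+1}\le S_r$ for every locally consistent family of radius $r+1$.}

\emph{(ii) Let a unitary act on finitely many registers from distinct orbits. Applying all its translates leaves $s$ unchanged.}

\emph{(iii) Discarding the orbit of a register $Y$ lowers $S_r$ by at most $S(Y)$. Equality holds if the translates of $Y$ are independent of each other and of the rest.}
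\medskip

The monotonicity is due to Bowen \cite{Bowen} in the classical case and to Shlyakhtenko \cite{Shl} for submodular functions on free groups.

\medskip\noindent\emph{Proof.} Assign periodically a nonempty finite subtree $A_x$ to each register $x$. Let $C_i$ and $C_e$ be the sets of registers whose subtree contains $i$ and $e$, respectively. Consider $\sum_{i\in V}S(C_i)-\sum_{e\in\EE}S(C_e)$. It equals $S_r$ when $A_x$ is the ball of radius $r$ around the site of $x$.

Enlarge $A_x$ by one vertex $i$, attached by an edge $e$, and do the same for all translates of $x$. The sum changes by $S(x|C_i)-S(x|C_e)$. Since $C_e\subset C_i$, this is nonpositive by strong subadditivity. Repeating the step proves (i).

Moving an orbit of registers by a distance $k$ replaces their balls by subtrees that lie between the balls of radii $r-k$ and $r+k$. So it does not change $s$. After such moves the unitary in (ii) acts on one site, where it changes no entropy in $S_r$.

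For (iii), shrink $A_Y$ to one vertex, which can only increase the sum, and use subadditivity. In the independent case $Y$ contributes exactly $S(Y)$, because a subtree has one more vertex than it has edges. $\square$
\medskip

By (i), the restriction of a minimizing family of radius $r$ to a radius $r'\le r$ has $E-TS_{r'}\le F_r$. Thus $F_{r'}\le F_r\le\inf(E-Ts)$. A diagonal subsequence of the minimizing families converges on every ball to a periodic state $\omega$. It satisfies $E(\omega)-TS_{r'}(\omega)\le\lim F_r$ for all $r'$. This proves (A).

\section{Cavity states}\label{AB}

Put $\psi(x,y)=x\ln(x/y)$. This function is convex, homogeneous and lower semicontinuous on $[0,\infty)^2$. We use four standard facts.

(K1) A state $\varphi$ is KMS if and only if, for every local $K$, the number $\varphi(K^\dagger[H,K])$ is real and
\begin{equation}
\beta\varphi(K^\dagger[H,K])\ge\psi\big(\varphi(K^\dagger K),\varphi(KK^\dagger)\big).
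\end{equation}
See Theorems 5.3.15 and 6.2.4 of Ref.~\cite{BRbook}.

(K2) For a KMS state $\varphi$, the normalized perturbation $\varphi'\propto\varphi^W$ is KMS for $H+W$, and
\begin{equation}\label{pert}
-\ln\varphi^W(1)=D(\varphi'\|\varphi)+\beta\varphi'(W).
\end{equation}
Perturbations compose additively and respect tensor products. Let $\xi$ be the GNS vector of $\varphi$ and $\mathcal L$ its Liouvillean. Then $\varphi^W$ is represented in the natural cone of $\xi$ by
\begin{equation}\label{dyson}
\sum_{n\ge0}(-1)^n\int_{t_k\ge0,\ \sum t_k\le\beta/2}e^{-t_1\mathcal L}W\cdots e^{-t_n\mathcal L}W\xi\;dt .
\end{equation}
On this domain $\|e^{-t_1\mathcal L}a_1\cdots e^{-t_n\mathcal L}a_n\xi\|\le\prod_k\|a_k\|$. See Sec.~5.4.1 of Ref.~\cite{BRbook} and Ref.~\cite{DJP}.

(K3) In both finite and infinite systems, $\varphi^W(a)=\varphi(O^\dagger aO)$ for a bounded operator $O$ that depends only on $\beta$, $H$ and $W$. It is a norm limit of local operators built from the terms of $H$ near $W$. The convergence is uniform for bounded degrees and interactions \cite{Hastings,EO,CMTW}.

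(K4) Relative entropy converges along increasing subalgebras. For the state $\varphi$ of a unit vector $\Psi$ on a von Neumann algebra, $D(\varphi\|\chi)=-\langle\Psi|\ln(d\chi/d\varphi')|\Psi\rangle$. Here $d\chi/d\varphi'$ is the spatial derivative with respect to the state of $\Psi$ on the commutant \cite[Ch.~5]{OP}.

\medskip
Let $\omega$ be a cavity state. The operator $W_i-W_{ij}$ acts inside $\TT_{i\to j}$. By Eq.~(\ref{cut}), the functional $\omega^{-W_i}$ therefore has $\mu_{j\to i}$ as a tensor factor, for every $j\in\partial i$. The remaining factor is a KMS state of site $i$ with trivial dynamics, and so is proportional to the trace. Hence
\begin{equation}\label{star}
\omega\propto\Big(\Tr_i\otimes\bigotimes_{j\in\partial i}\mu_{j\to i}\Big)^{W_i},
\end{equation}
and Eq.~(\ref{BP}) follows.

Next we have the identity
\begin{equation}
S_r=-\sum_{i\in V}D\Big(\omega\Big\|\Tr_i\otimes\bigotimes_{j}\mu_{j\to i}\Big)\Big|_{B_r(i)}
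+\sum_{(ij)\in\EE}D(\omega\|\mu_{i\to j}\otimes\mu_{j\to i})\big|_{B_r(ij)}.
\end{equation}
Indeed, $\TT_{j\to i}$ meets $B_r(i)$ and $B_r(ij)$ in the same set, so the logarithms of the messages cancel. Counting the vertices and edges of each $X$ also gives $E=\sum_i\omega(W_i)-\sum_e\omega(W_e)$. Letting $r\to\infty$ and using Eq.~(\ref{pert}) gives $s-\beta E=\sum_i\ln Z_i-\sum_e\ln Z_e$, which is (B).

\section{Minimizers of the Bethe free energy}\label{AC}

Let $\omega$ minimize $E-Ts$. Take two copies of the system in the state $\Omega=\omega\otimes\omega$. In this appendix $H$ denotes the sum of their Hamiltonians. Fix an edge $e=(uv)$, and let $\theta$ be either the identity or the exchange of $\TT_{v\to u}$ between the copies. We will show that every local operator $K$ on the two copies satisfies
\begin{equation}\label{EEB}
\beta\,{\rm Re}\,\Omega\big(K^\dagger(\theta(H)K-KH)\big)\ge\psi\big(\Omega(K^\dagger K),\Omega(\theta(KK^\dagger))\big).
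\end{equation}
The left side is well defined because $\theta(H)-H$ and $[H,K]$ are finite sums.

\subsection{Entropy production by a one-site operation}

Let $\nu$ be any periodic state, possibly with extra registers. Let $K$ be a contraction on the two copies of the single site $u$, and put $K_0=(1-K^\dagger K)^{1/2}$. Define
\begin{equation}
\Xi=\nu\otimes\nu,\qquad\Xi'=\theta(K\Xi K^\dagger)+K_0\Xi K_0,
\end{equation}
and let $\nu'$ be the mean of the two one-copy marginals of $\Xi'$.

On a finite subtree $C$, the density matrix $\nu'_C$ depends only on $\nu_C$. It equals $\nu_C$ if $u\notin C$, because $C$ then lies on one side of $e$ and the mean is unaffected by $\theta$. Let $\nu'_\gamma$ be the result of the same operation translated by $\gamma$, and consider
\begin{equation}\label{flow}
\frac{d\nu}{dt}=\sum_{\gamma\in\Gamma}(\nu'_\gamma-\nu).
\end{equation}
On each finite subtree this is a closed polynomial equation with finitely many terms, each pointing toward a density matrix. It defines periodic states $\nu_t$ for $t\ge0$, whose marginals have full rank if those of $\nu_0$ do. We claim that
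\begin{equation}\label{Hthm}
S_r(\nu_t)-S_r(\nu_0)\ge\frac12\int_0^t\psi\big(\Xi_{t'}(K^\dagger K),\Xi_{t'}(KK^\dagger)\big)\,dt'
\end{equation}
for every $r$. By continuity in $\nu_0$ and Fatou's lemma we may assume full rank.

Define
\begin{equation}
g(C)=-\Tr(\nu'_C-\nu_C)\ln\nu_C=\tfrac12\big[S(\Xi'_C)-S(\Xi_C)+D(\Xi'_C\|\Xi_C)\big].
\end{equation}
This function is increasing on subtrees that contain $u$. For the relative entropy this is data processing. For the entropy difference we need $S(C'\setminus C\,|\,C)_{\Xi'}\ge S(C'\setminus C\,|\,C)_\Xi$ whenever $u\in C\subset C'$. Conditioning also on which of $K,K_0$ was applied lowers the left side. Given that outcome, $\theta$ is a product of unitaries on $C$ and on $C'\setminus C$, so it can be dropped. What remains is a channel on the conditioning system, which cannot lower a conditional entropy.

By periodicity,
\begin{equation}
\frac{dS_r}{dt}=\sum_{i\in\TT}g(B_r(i))-\sum_{(ij)\subset\TT}g(B_r(ij)).
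\end{equation}
Only vertices and edges inside $B_r(u)$ contribute. Pair each vertex $i\ne u$ with its edge toward $u$. Monotonicity of $g$ then gives $dS_r/dt\ge g(B_r(u))\ge g(\{u\})$.

In an eigenbasis of $\Xi_{\{u\}}$, with eigenvalues $p_n$,
\begin{equation}
2g(\{u\})=\sum_{m,n}\big(|K_{mn}|^2+|(K_0)_{mn}|^2\big)\,p_n\ln\frac{p_n}{p_m}.
\end{equation}
By the log-sum inequality the first part is at least $\psi(\Xi(K^\dagger K),\Xi(KK^\dagger))$, and the second is nonnegative. This proves Eq.~(\ref{Hthm}).

\subsection{Operators with larger support}

Let $K$ in Eq.~(\ref{EEB}) act on a finite subtree $A$ containing $u$ and $v$. At each translate of $u$, add an independent classical mark that equals 1 with probability $\delta$. Add also one maximally mixed slot $\mathbb C^q$ for each $a\in A$.

For each $a\in A$ in turn, apply all translates of the gate that swaps the spin at $a$ with slot $a$ if the mark at $u$ is 1. Call the resulting state $\nu_0$, and call the conjugated Hamiltonian $\hat H$. By Lemma A, $s(\nu_0)=s(\omega)+c$, where $c$ is the entropy of one mark plus $|A|\ln q$.

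Let $U$ exchange $A\cap\TT_{v\to u}$ between the copies if $\theta$ is the exchange, and let $U=1$ otherwise. Let $\hat K$ be the operator $UK$ acting on the slots at $u$, multiplied by the projector onto both marks at $u$ being 1. It acts on one site.

Run the flow (\ref{flow}) with $\kappa\hat K$, for small $\kappa>0$. Then undo the gates and discard the marks and slots, obtaining a periodic state $\omega_t$. The flow preserves the distribution of each mark, so Lemma A gives $s(\omega_t)\ge s(\nu_t)-c$. Since $\omega$ is a minimizer,
\begin{equation}
\beta[E(\omega_t)-E(\omega)]\ge s(\omega_t)-s(\omega)\ge s(\nu_t)-s(\nu_0).
\end{equation}

Insert Eq.~(\ref{Hthm}), divide by $t$, and let $t\to0$. The derivative of $E(\omega_t)$ at zero is $\frac12(\Xi'-\Xi)(\hat H)$, in which only finitely many terms contribute. Dividing by $\kappa^2$ and letting $\kappa\to0$ gives
\begin{equation}
\beta\,{\rm Re}\,\Xi_0\big(\hat K^\dagger(\theta(\hat H)\hat K-\hat K\hat H)\big)\ge\psi\big(\Xi_0(\hat K^\dagger\hat K),\Xi_0(\hat K\hat K^\dagger)\big).
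\end{equation}

Now divide by $\delta^2$ and let $\delta\to0$. These expectations involve a bounded number of marks. Given the two marks at $u$, all the others vanish with probability $1-O(\delta)$. On that event the gates merely place the spins of $A$ in the slots. The map $\theta$ then acts on the original spins outside $A$, and $U$ supplies its action inside $A$. Since $UKK^\dagger U=\theta(KK^\dagger)$, the limit is Eq.~(\ref{EEB}).

\subsection{The KMS and product properties}

Take $\theta={\rm id}$ and $K=1+ixa$ in Eq.~(\ref{EEB}), with $a$ Hermitian and $x$ real. The right side vanishes, and the first order in $x$ gives $\Omega([H,a])=0$. Consequently the expectation on the left of Eq.~(\ref{EEB}) is real for both choices of $\theta$. By (K1), $\Omega$ and $\omega$ are KMS states.

Now let $\theta$ be the exchange. We use Connes' device of $2\times2$ matrices. On matrices over the two-copy algebra, take the Hamiltonian ${\rm diag}(H,\theta(H))$ and the state $\frac12{\rm diag}(\Omega,\Omega\circ\theta)$.

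For a local matrix $(K_{ab})$, each of the three expectations in (K1) is a sum over the four entries. Each entry satisfies the inequality, by Eq.~(\ref{EEB}) applied to $K_{ab}$ or $\theta(K_{ab})$. The identity is used for diagonal entries and the exchange for the other two. Since $\psi$ is subadditive, the matrix state is KMS.

Let $W$ be the sum of $W_e$ over the two copies, and perturb by $-{\rm diag}(W,\theta(W))$. The two blocks of the Hamiltonian become equal, because $H-W$ is invariant under $\theta$. The matrix units $E_{ab}$ are then fixed by the dynamics. The KMS condition allows us to move them cyclically, so the perturbed functional takes the same value on $E_{11}\otimes a$ and $E_{22}\otimes a$. Thus $\Omega^{-W}=\Omega^{-W}\circ\theta$.

Write $\check\omega=\omega^{-W_e}$, so that $\Omega^{-W}=\check\omega\otimes\check\omega$. For $a$ and $b$ on opposite sides of $e$, the symmetry gives $\check\omega(ab)\check\omega(1)=\check\omega(a)\check\omega(b)$. This is Eq.~(\ref{cut}), and (C) is proved.

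\section{Adding a layer to the cover}\label{AD}

Let $p_*(\pi)\propto p_0(\pi)Z_\pi$. Under $p_0$, the expected number of sets of $k$ disjoint cycles of length at most $L$ is bounded by $C_L^k/k!$. This follows by counting placements and using $M!/(M-n)!\ge(M/e)^n$. Hence having $\epsilon M$ such disjoint cycles is superexponentially unlikely. Since $|\ln Z_\pi|=O(M)$, a random vertex has a tree neighborhood of any fixed radius with $p_*$-probability tending to one.

Draw $\pi$ from $p_*$, draw covering maps $\phi^1,\phi^2,\dots$ independently and uniformly, and pull back the Gibbs state of $H_\pi$ along these maps. Any subsequence of values of $M$ has a further subsequence along which the averaged state converges. The limit $\Theta$ is a permutation-invariant state on countably many copies of $\TT$. It is KMS, because the inequality in (K1) survives averaging and limits. By the quantum de Finetti theorem \cite{Stormer},
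\begin{equation}
\Theta=\int\omega^{\otimes\infty}\,dm(\omega).
\end{equation}

We claim that $m$-almost every $\omega$ is a cavity state. An identity for $\Theta$ on the first few copies holds for almost every $\omega$ if it remains true after multiplication by any observable $c$ of the other copies. Indeed, the expectations of such $c$ give all polynomials in $\omega$. This applies to invariance under a translation of the first copy. It also applies to the KMS identity for analytic operators on the first copy. So $\omega$ is periodic and KMS.

For the product property, consider the edges $\phi^1(e)$ and $\phi^2(e)$, where $e=(uv)$, and exchange their endpoints above $v$. Keep the images of $u$ and the base points of the other maps fixed. This is an involution that preserves the uniform measure. It also preserves the Hamiltonian $H^{\rm cut}_\pi$ in which the terms crossing these two edges are removed.

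Let $a_1,a_2$ be local operators on the side of $u$, and $b_1,b_2$ on the side of $v$. It follows that
\begin{equation}
\ZZ_M^{-1}\,\mathbb E\,\Tr\big[e^{-\beta H^{\rm cut}_\pi}\phi^1(a_1b_1)\,\phi^2(a_2b_2)\,c\big]
\end{equation}
is symmetric in $b_1,b_2$ up to $o(1)$. Here $\mathbb E$ is the uniform average and $c$ is placed by the other maps. By (K3) this quantity converges to
\begin{equation}
\int\check\omega(a_1b_1)\,\check\omega(a_2b_2)\,\omega^{\otimes\infty}(c)\,dm,\qquad\check\omega=\omega^{-W_e}.
\end{equation}
Hence $\check\omega$ is a product for almost every $\omega$, which proves the claim.

Now add one new copy of each vertex. For each $e\in\EE$, cut a uniformly chosen edge above $e$ and join its two ends to the appropriate new vertices. The result $\pi^+$ is a uniform $(M+1)$-cover, conditioned on having no edge among the new vertices. This condition has probability $1-o(1)$ under both the uniform and the annealed measure, by relabeling symmetry and, for loops, by the cycle estimate. Therefore
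\begin{equation}\label{ratio}
\frac{\ZZ_{M+1}}{\ZZ_M}=(1+o(1))\,\mathbb E_{p_*}\frac{Z_{\pi^+}}{Z_\pi}.
\end{equation}

The ratio $Z_{\pi^+}/Z_\pi$ comes from a bounded local perturbation, so it is bounded above and below by positive constants. By (K3), its mean converges along the subsequence to the $m$-average of the same ratio for $|\EE|$ independent trees in the state $\omega$. In those trees, cutting the edges contributes $\prod_eZ_e^{-1}$ and leaves a product of messages. Attaching the new vertices then contributes $\prod_iZ_i$.

The limit of Eq.~(\ref{ratio}) is thus $\int e^{-\beta F_{\rm cav}}dm\le e^{-\beta\inf F_{\rm cav}}$. This holds for every subsequential limit, and telescoping proves (D).

\section{Building global states by entanglement swapping}\label{AE}

\subsection{Purifying the messages}

Let $\omega$ be a cavity state, and let $\HH_{i\to j}$ be the GNS space of $\mu_{i\to j}$. The modular conjugation $J$ gives each physical spin $Q_x$ of the half-tree a mirror spin $\bar Q_x$. Both are tensor factors of $\HH_{i\to j}$.

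A perturbation changes neither the space, nor $J$, nor the natural cone. Equations (\ref{BP}) and (\ref{star}) therefore give identifications
\begin{equation}\label{legs}
\HH_{i\to j}=Q_i\otimes\bar Q_i\otimes\bigotimes_{k\in\partial i\setminus j}\HH_{k\to i},\qquad
\HH_{i\to j}\otimes\HH_{j\to i}=Q_i\otimes\bar Q_i\otimes\bigotimes_{k\in\partial i}\HH_{k\to i}.
\end{equation}
The state $\omega$ is represented by a unique vector $\Psi$ in the natural cone, the same in all these factorizations. Since $J\Psi=\Psi$, the mirror spins have the same entropies as the physical ones. We call the spaces $\HH_{k\to i}$ the \emph{legs} of $i$.

\medskip\noindent\textbf{Lemma E1.} \emph{For each edge $e=(uv)$, the entanglement entropy $S_e$ of $\Psi$ between $\HH_{u\to v}$ and $\HH_{v\to u}$ is finite. If $\bar N$ denotes the mirror spins of $\TT_{u\to v}\cap B_L(e)$, then $I(\bar N:\HH_{v\to u})\to S_e$ as $L\to\infty$.}

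\medskip\noindent\emph{Proof.} Write $W_e=\sum_\alpha a_\alpha\otimes b_\alpha$ as a finite sum of products across $e$. Insert it in Eq.~(\ref{dyson}) for the state $\mu_{u\to v}\otimes\mu_{v\to u}$. This expresses $\Psi$ as an integral of product vectors. Its Schmidt probabilities $\lambda_k$ therefore satisfy
\begin{equation}
\sum_k\sqrt{\lambda_k}\le Z_e^{-1/2}\exp\Big(\frac\beta2\sum_\alpha\|a_\alpha\|\,\|b_\alpha\|\Big),
\end{equation}
and $S_e$ is finite.

By the symmetry $J$, we may replace $\bar N$ by the physical spins. Let $\mathcal M$ be the von Neumann algebra of all physical spins on $\HH_{u\to v}$. Let $\Delta_u$ be the modular operator of the restriction $\omega_u$ of $\omega$ to $\mathcal M$, and let $\tau$ be the density matrix of $\Psi$ on $\HH_{v\to u}$.

The commutant of $\mathcal M\otimes B(\HH_{v\to u})$ is $\mathcal M'$, on which $\Psi$ gives the mirror image of $\omega_u$. The spatial derivative of $\omega_u\otimes\tau$ is thus $\Delta_u\otimes\tau$. By (K4) the mutual informations converge to
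\begin{equation}
-\langle\Psi|\ln(\Delta_u\otimes\tau)|\Psi\rangle=S_e-\langle\Psi|\ln\Delta_u|\Psi\rangle .
\end{equation}
The positive part of $\ln\Delta_u$ is integrable in $\Psi$, because $\langle\Psi|\Delta_u\otimes\tau|\Psi\rangle\le1$ and $S_e<\infty$. Its spectral distribution in $\Psi$ is symmetric, because $J\Psi=\Psi$ and $J\Delta_uJ=\Delta_u^{-1}$. The last term therefore vanishes. $\square$

\subsection{A measurement that matches legs}

Take $2n$ copies of $\Psi\in\HH_{u\to v}\otimes\HH_{v\to u}$. In the $n$ left copies regard $\HH_{v\to u}$ as the leg, and in the $n$ right copies regard $\HH_{u\to v}$ as the leg. Call the other factor of each copy its \emph{body}.

\medskip\noindent\textbf{Lemma E2.} \emph{Given $\epsilon>0$ and any sufficiently large power of two $n$, there is a measurement on the $2n$ legs whose outcome is a perfect matching $\sigma$ of left to right copies. It is covariant under relabeling either side. For each copy, the state of its body and the body of its partner has average fidelity at least $1-\epsilon$ with $\Psi$.}

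\medskip\noindent\emph{Proof.} First test whether each leg lies in the span of the first $k_0$ Schmidt vectors, and set aside the failures. They have probability $\kappa=\sum_{k>k_0}\lambda_k$. The other copies are in the normalized truncated state $\Psi'$, with Schmidt probabilities $\lambda'_k$.

On a left leg and a right leg, define $|\chi\rangle=\sum_{k\le k_0}(\lambda'_k)^{-1/2}|kk\rangle$ and $X=|\chi\rangle\langle\chi|$. Then $\langle\chi|\Psi'\otimes\Psi'\rangle=\Psi'$. Moreover, averaging $X$ over either leg in the state $\Psi'$ gives the identity on the other leg.

Let $n=2^\ell$, and label the legs on each side by strings of $\ell$ bits. Fix $t>0$ and put $p=t/\ell$. In round $j$, pair each left leg with the right leg whose label differs from it exactly in bit $j$. If both are still available, apply the Kraus operators $\sqrt p\,\langle\chi|$ and $\sqrt{1-pX}$. The first outcome matches the two legs.

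The histories of the two legs involve disjoint sets of copies, so they are independent before the round. Let $a_j$ and $b_j$ be the unnormalized states of an available left and right copy after $j$ rounds. They live in a fixed finite-dimensional space and obey
\begin{equation}
a_{j+1}=a_j-\frac p2\Tr_{\rm right}\{X,a_j\otimes b_j\}+O(p^2),
\end{equation}
with the symmetric equation for $b_j$. This is an Euler scheme for a polynomial differential equation. The solution of that equation is $a=b=c(t)|\Psi'\rangle\langle\Psi'|$, with $\dot c=-c^2$ and $c(0)=1-\kappa$.

As $\ell\to\infty$, the unnormalized state of the matched bodies therefore tends to $[c(0)-c(t)]\,|\Psi'\rangle\langle\Psi'|$. Its fidelity with $\Psi$ is at least $(1-\kappa)(1-\kappa-1/t)$, which is close to one for large $k_0$ and $t$. Match the remaining legs arbitrarily. Independent uniform relabelings of the two sides make the measurement covariant. $\square$
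\medskip

Regard one leg as an input, with all the other copies in the state $\Psi$. By covariance its partner is uniform and independent of the input. Whichever partner is chosen, the same channel $\mathcal N$ maps the input leg to the partner's body. These two spaces are equal, and
\begin{equation}\label{tele}
\big\|({\rm id}\otimes\mathcal N)(|\Psi\rangle\langle\Psi|)-|\Psi\rangle\langle\Psi|\big\|_1\le2\sqrt\epsilon .
\end{equation}

\subsection{The ensemble and its local states}

Fix $L\ge r_0$ and $\epsilon$, and choose $n$ as in Lemma E2 for all edges. We may assume that $n$ divides $M$, because the ratio (\ref{ratio}) is bounded above and below.

For each $i\in V$, prepare $M$ copies of $\Psi$ in the factorization centered at $i$. Each $e\in\EE$ then has $M$ legs at either end. Split both sets, independently and uniformly, into a sequence of lists of $n$ legs. Corresponding lists from the two ends form a \emph{block}. Measure the blocks one after another. The outcomes define a cover $\pi$, and the spins $Q_i$ of the copies carry a density matrix on it. This is our ensemble.

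Form a bipartite graph by joining each block to the copies that own its legs. Call a block or a copy \emph{regular} if its neighborhood of radius $2L+2$ in this graph is a tree. For fixed $n$ and $L$, each is regular with probability $1-O(1/M)$.

In such a neighborhood, start at one copy and follow measured legs outward to distance $L$. Each step applies a channel $\mathcal N$ and replaces a leg by the body of its partner, as in Eq.~(\ref{legs}). Measurements on systems that are traced out have no effect. Channels contract the trace norm, so Eq.~(\ref{tele}) shows that the resulting local state is within
\begin{equation}\label{local}
2\sqrt\epsilon\,\max_i|B_L(i)|
\end{equation}
of the corresponding marginal of $\Psi$. This holds at every stage of the process. In particular, the energy of the ensemble approaches $E(\omega)$ when $M\to\infty$ and then $\epsilon\to0$.

\subsection{The entropy of the ensemble}

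For a leg $\ell=\HH_{j\to i}$, let $Y_\ell$ be its physical spins in $B_L(i)$, and let $S_\ell$ be their entropy in $\omega$. Let $I_e$ be the mutual information in $\omega$ between the two halves of $B_L(e)$.

Condition on the partition into blocks. After $k$ blocks, let $R$ consist of the $k$ outcomes, the spins $Q_i$ of all copies, and the systems $Y_\ell$ of all unmeasured legs. We follow the quantity
\begin{equation}
\Phi=S(R)-k\ln n!-\sum_{\ell\ {\rm unmeasured}}S_\ell .
\end{equation}
Initially
\begin{equation}\label{start}
\Phi=M\Big[S_L(\omega)-\sum_{e\in\EE}I_e\Big].
\end{equation}

At the end, the average of $\Phi$ over partitions is the entropy of the spins given the partition and the outcomes, minus the relative entropy of these classical data with respect to their uniform distribution. Uniform data would produce a uniform cover. By data processing, this final average is at most $M\mathcal S$.

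We pass a block in two moves: we remove its systems $Y_\ell$ from $R$, and then we append its outcome. A block that is not regular lowers $\Phi$ by at most a constant depending on $n$ and $L$. Such blocks contribute $o(M)$ on average.

Consider a regular block above $e$. For each of its legs $\ell$, take the half of $B_L(e)$ on the side of the copy that owns $\ell$. Every site of this half is represented, either by a copy reached through measured legs or inside an unmeasured leg. Let $N_\ell$ be these physical spins and $\bar N_\ell$ their mirrors. Their locations are determined by the earlier outcomes. The system $N_\ell$ belongs to $R$, while $\bar N_\ell$ is disjoint from $R$.

Averaged over the earlier outcomes, the $2n$ systems $N_\ell\bar N_\ell\,\ell$ are independent. Each is obtained from $\Psi$ by a channel on the body, and is within the distance (\ref{local}) of the corresponding marginal of $\Psi$.

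We use the continuity of the conditional entropy $S(X|Y)$ in trace norm, with a concave modulus that depends only on $\dim X$ \cite{Winter}. Below, $\zeta$ denotes a bound on errors that depends only on $\epsilon$ and $L$, and vanishes as $\epsilon\to0$ at fixed $L$. Let $\zeta_L$ be the largest difference $S_e-I(\bar N:\HH_{v\to u})$ in Lemma E1, over all directed edges.

\emph{First move.} Let $Y$ be the union of the $2n$ systems $Y_\ell$, and let $R'=R\setminus Y$. Strong subadditivity gives $S(Y|R')\le\sum_\ell S(Y_\ell|N_\ell)$. So $\Phi$ increases by
\begin{equation}\label{gain}
\sum_\ell S_\ell-S(Y|R')\ge2n(I_e-\zeta).
\end{equation}

\emph{Second move.} The measurement does not change the marginal of $R'$. The legs on each side are independent and identically distributed, so covariance makes the outcome $\sigma$ uniform. Hence $\Phi$ decreases by exactly $I(\sigma:R')$.

Purify each $\bar N_\ell\,\ell$ by a system $A_\ell$. We can take the purified state to be $(U_\ell\otimes1)\Psi$, for an isometry $U_\ell$ from the body to $A_\ell\bar N_\ell$. The system $R'$ extends the joint state of all the $\bar N_\ell\,\ell$, so it can be obtained from $A=\bigotimes_\ell A_\ell$ by a channel. Therefore
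\begin{equation}\label{holevo}
I(\sigma:R')\le I(\sigma:A)=\sum_\ell S(A_\ell)-S(A|\sigma).
\end{equation}
This bound is local, although $R'$ contains the whole graph built so far.

For the first term, purity, continuity and Lemma E1 give
\begin{equation}\label{first}
S(A_\ell)=S_e+S(\bar N_\ell|\ell)\le S(\bar N_\ell)_\Psi+\zeta_L+\zeta .
\end{equation}

For the second term, let $\bar N$ be the union of the $\bar N_\ell$. For each $\sigma$, purify the conditional state of $A\bar N$ by a system $C$. Then
\begin{equation}
S(A|\sigma)=S(\bar NC|\sigma)\ge S(\bar N|C\sigma).
\end{equation}
Expand the right side by the chain rule over the $n$ matched pairs $(\ell,\ell')$.

By Lemma E2, the system $A_\ell\bar N_\ell A_{\ell'}\bar N_{\ell'}$ has average fidelity at least $1-\epsilon$ with the pure state $(U_\ell\otimes U_{\ell'})\Psi$. It is therefore within $O(\sqrt\epsilon)$, on average, of being in that state and independent of all other systems. The marginal of that state on $\bar N_\ell\bar N_{\ell'}$ is within twice the distance (\ref{local}) of the mirror image of $\omega$ on $B_L(e)$, as one sees by replacing the two channels with the ideal ones in turn. Each term of the chain rule is thus at least $S(B_L(e))-\zeta$, and
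\begin{equation}\label{second}
S(A|\sigma)\ge n\,[S(B_L(e))-\zeta].
\end{equation}
Equations (\ref{holevo}), (\ref{first}) and (\ref{second}) give $I(\sigma:R')\le n(I_e+2\zeta_L+3\zeta)$.

Together with Eq.~(\ref{gain}), this shows that a regular block raises $\Phi$ by at least $n(I_e-2\zeta_L-5\zeta)$. There are $M/n$ blocks above each edge. By Eq.~(\ref{start}),
\begin{equation}
\liminf_{M\to\infty}\mathcal S\ge S_L(\omega)-|\EE|\,(2\zeta_L+5\zeta).
\end{equation}
Insert this ensemble in Eq.~(\ref{gibbs}). Letting $\epsilon\to0$ and then $L\to\infty$ proves (E).

\begin{thebibliography}{99}
\bibitem{MM} M. M\'ezard and A. Montanari, \emph{Information, Physics, and Computation} (Oxford University Press, 2009).
\bibitem{Vontobel} P. O. Vontobel, IEEE Trans. Inf. Theory \textbf{59}, 6018 (2013).
\bibitem{Bowen} L. Bowen, Ann. Math. \textbf{171}, 1387 (2010); Groups Geom. Dyn. \textbf{4}, 419 (2010).
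\bibitem{Morita} T. Morita, J. Phys. Soc. Jpn. \textbf{12}, 1060 (1957).
\bibitem{BR} I. Biazzo and A. Ramezanpour, \emph{Bethe free-energy approximations for disordered quantum systems}, arXiv:1312.0230.
\bibitem{LSS} C. Laumann, A. Scardicchio, and S. L. Sondhi, Phys. Rev. B \textbf{78}, 134424 (2008).
\bibitem{KRSZ} F. Krzakala, A. Rosso, G. Semerjian, and F. Zamponi, Phys. Rev. B \textbf{78}, 134428 (2008).
\bibitem{IM} L. B. Ioffe and M. M\'ezard, Phys. Rev. Lett. \textbf{105}, 037001 (2010).
\bibitem{PH} D. Poulin and M. B. Hastings, Phys. Rev. Lett. \textbf{106}, 080403 (2011).
\bibitem{Scalet} S. O. Scalet, \'A. Capel, A. N. Chowdhury, H. Fawzi, O. Fawzi, I. H. Kim, and A. Tikku, arXiv:2504.17405.
\bibitem{Midha} S. Midha, G. M. Sommers, J. Tindall, and D. A. Abanin, arXiv:2604.03228.
\bibitem{HV} Y. Huang and P. O. Vontobel, arXiv:2506.16250.
\bibitem{Shl} D. Shlyakhtenko, arXiv:2612.38105.
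\bibitem{Holley} R. Holley, Commun. Math. Phys. \textbf{23}, 87 (1971).
\bibitem{Shriver} C. Shriver, arXiv:2011.00653.
\bibitem{CS} P. Caputo and A. Sinclair, arXiv:1609.06897.
\bibitem{ASS} M. Aizenman, R. Sims, and S. L. Starr, Phys. Rev. B \textbf{68}, 214403 (2003).
\bibitem{IH} S. Ishizaka and T. Hiroshima, Phys. Rev. Lett. \textbf{101}, 240501 (2008).
\bibitem{BRbook} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed. (Springer, 1997).
\bibitem{Phelps} R. R. Phelps, \emph{Lectures on Choquet's Theorem}, 2nd ed. (Springer, 2001).
\bibitem{BS} \'A. Backhausz and B. Szegedy, Random Struct. Algorithms \textbf{53}, 389 (2018).
\bibitem{DM} A. Dembo and A. Montanari, Ann. Appl. Probab. \textbf{20}, 565 (2010).
\bibitem{DGH} S. Dommers, C. Giardin\`a, and R. van der Hofstad, J. Stat. Phys. \textbf{141}, 638 (2010).
\bibitem{GHS} R. B. Griffiths, J. Math. Phys. \textbf{8}, 478 (1967); R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. \textbf{11}, 790 (1970).
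\bibitem{DJP} J. Derezi\'nski, V. Jak\v si\'c, and C.-A. Pillet, Rev. Math. Phys. \textbf{15}, 447 (2003).
\bibitem{Hastings} M. B. Hastings, Phys. Rev. B \textbf{76}, 201102 (2007).
\bibitem{EO} S. Ejima and Y. Ogata, arXiv:1902.05734.
\bibitem{CMTW} \'A. Capel, M. Moscolari, S. Teufel, and T. Wessel, arXiv:2310.09182.
\bibitem{OP} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use} (Springer, 1993).
\bibitem{Stormer} E. St{\o}rmer, J. Funct. Anal. \textbf{3}, 48 (1969).
\bibitem{Winter} R. Alicki and M. Fannes, J. Phys. A \textbf{37}, L55 (2004); A. Winter, Commun. Math. Phys. \textbf{347}, 291 (2016).
\end{thebibliography}

\end{document}
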